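\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\ee}{\mathbf e}
\newcommand{\cO}{\mathscr O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ol}{\overline}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
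\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}

\title{Genus one logarithmic maps {\it \&} Abel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan, Santos-Parker, and Wise proved that well-spaced logarithmic maps from genus $1$ curves to a toric variety form a proper, logarithmically smooth moduli space, and deduced a solution to the tropical realizability problem in genus $1$. We give a short proof of both results. When the source curve is plumbed in flat coordinates, Abel's theorem gives equations for the moduli space that are linear in the positions of the special points. Logarithmic smoothness then says that a block diagonal matrix has full rank, and tropical well-spacedness says that a linear space is not contained in a diagonal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

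\section{Introduction}

A divisor of degree $0$ on $\CC/\Lambda$ is principal exactly when its points sum to zero. The purpose of this paper is to derive the main theorems of Ranganathan, Santos-Parker, and Wise~\cite{RSW2} by following this linear equation to the boundary of the moduli space.

\smallskip\noindent
{\bf I. Tropical curves.} On a boundary stratum, the equation splits into independent systems, one for each distance from the circuit. These decide which tropical curves are realizable.

\smallskip\noindent
{\bf II. Logarithmic maps.} Near a boundary stratum, the equation is divisible by a monomial. The quotient defines the space of well-spaced maps, and its linearity gives logarithmic smoothness.

\subsection{Tropical curves {\it \&} their lifts}
Let $Z$ be a proper complex toric variety with dense torus $T$, cocharacter lattice $N$, and fan $\Sigma$. Fix contact orders $\Gamma=(a_1,\ldots,a_n)\in N^n$ of positive degree, meaning that the $a_i$ sum to zero and are not all zero. Let $\mathcal M_\Gamma$ be the stack of maps to $T$ from smooth genus $1$ curves with $n$ punctures, having order $a_i$ at the $i$th puncture. Let $W_\Gamma(\Sigma)$ be the generalized cone complex of well-spaced tropical stable maps (Definition~\ref{def:trop}). Berkovich spaces are taken with respect to the trivial valuation on $\CC$.

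\begin{maintheorem}[{\cite[Theorem A and \S4]{RSW2}}]\label{thm:A}
Tropicalization is a continuous and proper map
\[
\trop:\mathcal M_\Gamma^{\an}\to W_\Gamma(\Sigma).
\]
It is the composite of a deformation retraction onto a skeleton $P_\Gamma(\Sigma)$ and a finite morphism of generalized cone complexes $P_\Gamma(\Sigma)\to W_\Gamma(\Sigma)$. The latter is an isomorphism on each cone, and its degree is explicitly computable. A tropical stable map that has the combinatorial type of some logarithmic map is realizable if and only if it is well-spaced.
\end{maintheorem}

See Theorems~\ref{thm:realizable} and~\ref{thm:skeleton}; the second includes a formula for the degree.

\subsection{The space of well-spaced maps}
Let $\mathscr L_\Gamma(Z)$ be the space of genus $1$ logarithmic stable maps to $Z$ with contact orders $\Gamma$, and let $\mathscr L^\circ_\Gamma(Z)$ be the open locus where the source is smooth.

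\begin{maintheorem}[{\cite[Theorem B]{RSW2}}]\label{thm:B}
Well-spaced logarithmic stable maps from radially aligned genus $1$ curves to $Z$ with contact orders $\Gamma$ (Definition~\ref{def:log}) are represented by a proper and logarithmically smooth stack with logarithmic structure $\cW_\Gamma(Z)$. The natural morphism $\cW_\Gamma(Z)\to\ol{\mathscr L^\circ_\Gamma}(Z)$ is proper and birational.
\end{maintheorem}

The proof occupies Section~\ref{sec:log}.

\subsection{The idea of the proof}
Take $Z=\PP^1$ and a curve with two rational tails, each carrying one zero and one pole. Smooth the nodes by gluing the tails into $\CC/\Lambda$ along affine maps with scaling factors $t_1$ and $t_2$. If $y_1,\ldots,y_4$ are the positions of the markings on the tails, Abel's condition is exactly
\[
t_1(y_1-y_2)+t_2(y_3-y_4)=0.
\]
A radial alignment makes one parameter divide the other, say $t_2=ut_1$. Dividing by $t_1$ leaves $(y_1-y_2)+u(y_3-y_4)=0$. This can be solved for $y_1$, which is logarithmic smoothness. It has a solution with $y_1\neq y_2$ only if $u\neq0$, that is, only if the two tropical edges have equal length. This is well-spacedness.

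In general, Abel's sum is
\begin{equation}\label{eq:main}
\sum_h a_h\,t^{\lambda(h)}\,y_h,
\end{equation}
where $h$ runs over the edges and legs of the tropical curve, $a_h$ is the slope, $\lambda(h)$ is the distance from the circuit, and the $y_h$ are coordinates on a chart. Pair~\eqref{eq:main} with a character and divide by the leading monomial. We show that the resulting equation is the factorization property of~\cite{RSW2} for that character.

\subsection{Relation to earlier work}
The theorems and the moduli problem are due to Ranganathan, Santos-Parker, and Wise, and theirs is the only proof of Theorem~\ref{thm:B} known to us. They prove representability by checking five Artin-type properties. They prove smoothness by lifting deformations along a tower of quotient tori, correcting the curve at each stage to cancel an obstruction. They obtain realizability from a residue calculation at elliptic singularities, after a reduction to one-dimensional targets. Here the first argument is replaced by an application of Riemann--Roch, and the other two by linear algebra applied to~\eqref{eq:main}. We keep from their proof the filtration of the character lattice by radius and the use of the Abel map on the contracted curve, but we assume no result of~\cite{RSW2}.

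The use of Abel's relation for realizability goes back to Speyer~\cite{Sp}, who worked on the Tate curve, radius by radius. Baker--Payne--Rabinoff~\cite{BPR} obtained necessity from the group law. Other approaches to realizability are due to Nishinou~\cite{Ni} and Lam--Ng--Ranganathan~\cite{LNR}. Cela--Koyama~\cite{CK}, building on Theorem~\ref{thm:B}, give a criterion for the existence of a logarithmic map of a given type and compute the weights of the maximal cones. The criterion and the count in Section~\ref{sec:trop} should be compared with theirs. Hu--Li~\cite{HL} studied the Vakil--Zinger desingularization through local equations. Rescaling linear period relations level by level in plumbing coordinates is a technique from the study of strata of differentials; see Benirschke--Dozier--Grushevsky~\cite{BDG}. Our contribution is the exact formula~\eqref{eq:main} and its identification with the factorization property.

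\subsection{Guide for the reader}
Section~\ref{sec:prelim} recalls the definitions and the foundational results needed to state the moduli problem. The central calculation is Proposition~\ref{prop:equation}. All logarithmic structures are fine and saturated. We use complex analytic charts for algebraic stacks over $\CC$. This is harmless, since smoothness and equality of closed substacks are detected on complete local rings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tropical maps}
A \textbf{tropical map} is a connected metric graph of genus $1$, with vertex genera and $n$ labelled legs, together with a balanced map to $N_\RR$. Each edge or leg maps linearly into a cone of $\Sigma$ with slope in $N$, and the $i$th leg has slope $a_i$. The map is \textbf{stable} if each genus $0$ vertex of valence at most $2$ has an adjacent slope outside the span of the smallest cone containing its image.

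The \textbf{circuit} is the minimal subgraph of genus $1$, so it is a cycle or a vertex of genus $1$. The \textbf{radius} $\lambda(v)$ of a vertex is its distance from the circuit. Let $H$ be the set of edges and legs. Orient the cycle, if there is one, and orient everything else away from the circuit. For $h\in H$, write $a_h\in N$ for its slope, $\lambda(h)$ for the radius of its source, and $\ell(h)$ for its length if it is an edge. Two elements of $H$ outside the circuit are \textbf{siblings} if they have the same source.

The \textbf{combinatorial type} records the graph, the slopes, and the smallest cone containing each vertex. The \textbf{aligned type} $\Theta$ also records the weak ordering of the vertices by radius. Tropical maps of aligned type $\Theta$ form the relative interior of a rational cone $\sigma_\Theta$, whose integral points have integral lengths and vertex positions. Let $Q_\Theta$ be the dual monoid. Lengths and radii are elements of $Q_\Theta$, and the radii are totally ordered there.

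For a character $\chi\in N^\vee$, set
\[
\delta_\chi=\min\{\lambda(h):\pair{\chi}{a_h}\neq0\},\qquad \min\emptyset=\infty .
\]

\begin{definition}\label{def:trop}
A tropical map is \textbf{well-spaced} if, for every $\chi$ with $0<\delta_\chi<\infty$, this minimum is attained by at least three elements of $H$.
\end{definition}

The condition depends only on $\Theta$. Since the slopes are integral, allowing real characters gives the same notion.

The formation of $\delta_\chi$ commutes with edge contractions. Indeed, start at a vertex where the minimum is attained and walk in directions in which $\chi$ increases. By balancing, the walk continues until it reaches a leg. After a contraction, its first surviving step begins at the image of the starting vertex. The same walk shows that $\delta_\chi=\infty$ if and only if $\chi$ kills $a_1,\ldots,a_n$.

\subsection{Logarithmic maps {\it \&} radial alignments}\label{sec:foundations}
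The stack $\mathscr L_\Gamma(Z)$ is a proper Deligne--Mumford stack with logarithmic structure~\cite{AC,ACMW,Ch,GS}. A logarithmic map is stable exactly when its tropicalization is.

A logarithmic curve $C\to S$ of genus $1$ is \textbf{radially aligned} if, at each geometric point of $S$, the radii are totally ordered in $\ol M_S$. This condition defines a logarithmic modification $\fM_{1,n}^{\mathrm{rad}}\to\fM_{1,n}$ of the stack of prestable curves, the subdivision along the loci $\lambda(v)=\lambda(w)$~\cite[\S3]{RSW1}. In particular, this morphism is proper and logarithmically \'etale.

Let $\fB$ be the stack of radially aligned curves with a logarithmic map to $[Z/T]$ whose tropicalization is balanced and stable, with contact orders $\Gamma$. Such a map is purely combinatorial: it is given by piecewise linear functions $\ol\alpha_\chi\in H^0(C,\ol M_C^{\gp})$, additive in $\chi$. The stack $\fB$ is algebraic, locally of finite type, and logarithmically \'etale over $\fM_{1,n}$~\cite[\S3]{AW}. Its characteristic monoid at a point of aligned type $\Theta$ is $Q_\Theta$; see~\cite[Remark~1.21]{GS}.

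Let $L_\chi=\cO_C(\ol\alpha_\chi)$, so that lifts of $\ol\alpha_\chi$ to a section $\alpha_\chi$ of $M_C^{\gp}$ correspond to trivializations of $L_\chi$. Lifting $C\to[Z/T]$ to $Z$ amounts to trivializing $L_\chi$ for $\chi$ in a basis of $N^\vee$. By balancing, $L_\chi$ has degree $0$ on every component of every fiber. On a smooth fiber it is $\cO(\sum\pair{\chi}{a_i}p_i)$, where the $p_i$ are the markings. If $\delta_\chi=\infty$, it is pulled back from $S$.

\subsection{Contractions {\it \&} the factorization property}
The moduli problem is defined by means of the following construction.

\begin{theorem}[{\cite[\S3]{RSW1}, \cite[Theorem~1.1]{Bo}}]
Let $C\to S$ be a radially aligned semistable curve, and let $\delta$ be a section of $\ol M_S$ comparable to all radii. Let $\widetilde C\to C$ be the subdivision at radius $\delta$, and let $E\subset\widetilde C$ be the closed set formed by the components of radius less than $\delta$. There is a morphism $\kappa:\widetilde C\to\ol C$ to a flat, proper family of connected, reduced, Gorenstein curves of genus $1$ that is an isomorphism away from $E$ and contracts each nonempty fiber of $E$ to a singularity of genus $1$. It commutes with base change.
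\end{theorem}

A fiber of $\ol C$ has a minimal subcurve of genus $1$, its \textbf{core}. The core has trivial dualizing sheaf, and the rest of the fiber consists of rational trees attached at nodes~\cite[Lemmas~3.1 and~3.3]{Sm}.

Quotient tori of $T$ correspond to saturated sublattices $K\subset N^\vee$. For a family $S\to\fB$, put $\delta_K=\min_{\chi\in K}\delta_\chi$. If it is finite, it is a section of $\ol M_S$ and determines a contraction $\kappa:\widetilde C\to\ol C_K$. For $\chi\in K$, the function $\ol\alpha_\chi$ is constant near $E$. Locally on $S$, a lift $\alpha_\chi$ is therefore given near $E$ by a section of $M_S^{\gp}$ times an invertible function. We say that $\alpha_\chi$ \textbf{descends} if this function is pulled back from a neighborhood of $\kappa(E)$. This is descent to $M^{\gp}_{\ol C_K}$ in the sense of~\cite{RSW2}, where the logarithmic structure at $\kappa(E)$ is pulled back from $S$.

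\begin{definition}[{\cite[\S3]{RSW2}}]\label{def:log}
A logarithmic map from a radially aligned curve to $Z$ has the \textbf{factorization property} for $K$ if $\alpha_\chi$ descends to $\ol C_K$ for all $\chi\in K$. There is no condition when $\delta_K=\infty$. The map is \textbf{well-spaced} if it has the factorization property for every $K$.
\end{definition}

\section{Equations for logarithmic maps to toric varieties}\label{sec:log}

We first express well-spacedness as a closed condition on $\fB$. We then construct charts for $\fB$ and write the condition in coordinates.

\subsection{Factorization is a closed condition}

\begin{lemma}\label{lem:trivial}
Let $\pi:\ol C\to S$ be a flat, proper family of connected, reduced, Gorenstein curves of genus $1$, with $S$ of finite type over $\CC$. Let $L$ be a line bundle of degree $0$ on every component of every fiber. The condition that $L$ be trivial locally on the base is represented by a closed subscheme $D\subset S$.

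Moreover, let $b\in D$ and let $s$ be a section through a smooth point of $\ol C_b$ lying on the core. Near $b$ there is a section $s'$ such that $L\cong\cO(s'-s)$ and $D$ is the subscheme $\{s'=s\}$.
\end{lemma}

\begin{proof}
On each component of a fiber, a section of $L$ vanishes identically or nowhere. So $L$ is trivial on a fiber exactly when it has a nonzero section there, and this is a closed condition by semicontinuity. It remains to prove the second assertion, since such a section $s$ exists \'etale locally.

The core has trivial dualizing sheaf, so a function with at most a simple pole at $s(b)$ is constant on the core, and hence on $\ol C_b$. Thus $L(s)$ has $h^0=1$ and $h^1=0$ on $\ol C_b$. Near $b$, the sheaf $\pi_\star L(s)$ is therefore invertible and commutes with base change. A generator has a single simple zero on $\ol C_b$, at $s(b)$, so its zero scheme is a section $s'$, and $L\cong\cO(s'-s)$. If $L$ becomes trivial after a base change, the canonical section of $\cO(s)$ is another generator, so $s'=s$ there. The converse is clear.
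\end{proof}

Let $\chi\in K$, with $\delta_K<\infty$. Near $E$, the function $\ol\alpha_\chi$ is pulled back from the base, and hence so is $L_\chi$. Using this bundle from the base near $\kappa(E)$, and $L_\chi$ elsewhere, we obtain a line bundle $\ol L_\chi$ on $\ol C_K$ with the same pullback to $\widetilde C$ as $L_\chi$. Lemma~\ref{lem:trivial} gives a closed substack $D_K\subset\fB$ on which all the $\ol L_\chi$, $\chi\in K$, are trivial locally on the base. Put $D_K=\fB$ if $\delta_K=\infty$, and define a strict closed substack
\[
V=\bigcap_K D_K\subset\fB .
\]

\begin{proposition}\label{prop:rep}
The category $\cW_\Gamma(Z)$ is a strict $T$-torsor over $V$. It is represented by a proper Deligne--Mumford stack with logarithmic structure.
\end{proposition}

\begin{proof}
By definition, $\alpha_\chi$ descends exactly when it comes from a trivialization of $\ol L_\chi$. Two trivializations of a line bundle on $\widetilde C$ differ by a unit on the base. So $\alpha_\chi$ descends exactly when $\ol L_\chi$ is trivial locally on the base. Hence $\cW_\Gamma(Z)$ is the preimage of $V$ in the proper stack $\mathscr L_\Gamma(Z)\times_{\fM_{1,n}}\fM^{\mathrm{rad}}_{1,n}$.

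Locally on $V$, each $L_\chi$ is trivial on $\widetilde C$. It is then trivial on $C$, because $\cO_{\widetilde C}$ pushes forward to $\cO_C$. Lifts to $Z$ therefore exist locally, and they form a $T$-torsor.
\end{proof}

\subsection{Flat coordinates}
Fix an aligned type $\Theta$. Write $Q=Q_\Theta$ and $X=\Spec\CC[Q]$, with monomials $t^q$ and torus-fixed point $0$. Let $\ee(z)=\exp(2\pi iz)$. To each vertex $v$ we assign a curve $C_v$ with a coordinate $z_v$:
\begin{itemize}
\item if $v$ is off the circuit, $C_v=\PP^1$ with affine coordinate $z_v$;
\item if $v$ is on the cycle, $C_v=\PP^1$ with affine coordinate $\ee(z_v)$;
\item if $v$ has genus $1$, $C_v=\CC/(\ZZ+\tau\ZZ)$ with $z_v$ the coordinate on $\CC$.
\end{itemize}
On the circuit, $z_v$ is defined modulo $\Lambda_0$, where $\Lambda_0=\ZZ$ for a cycle and $\Lambda_0=\ZZ+\tau\ZZ$ for a vertex of genus $1$.

Let $Y$ be the manifold of tuples $(y_h)\in\CC^H$, together with $\tau$ in the upper half-plane if there is a vertex of genus $1$, such that siblings at $v$ give distinct points $z_v=y_h$ of $C_v$. For a leg $h$ at $v$, mark the point $z_v=y_h$. For an edge $h$ from $v$ to $w$, plumb $C_v$ to $C_w$ by
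\begin{equation}\label{eq:plumb}
\begin{aligned}
(z_v-y_h)\cdot z_w^{-1}&=t^{\ell(h)}&&\text{if $h$ is off the cycle,}\\
\ee(z_v-y_h)\cdot\ee(-z_w)&=t^{\ell(h)}&&\text{if $h$ is on the cycle.}
\end{aligned}
\end{equation}
In each equation the two factors are local coordinates centered at the points to be joined. We obtain a logarithmic curve over the germ $U$ of $Y\times X$ along $Y\times0$. The universal tropical map of type $\Theta$ then defines a morphism $U\to\fB$.

\begin{lemma}\label{lem:chart}
The morphism $U\to\fB$ is strict and smooth, and $Y\times0$ maps onto the set of $\CC$-points of type $\Theta$.
\end{lemma}

\begin{proof}
Replace the right sides of~\eqref{eq:plumb} by independent parameters $\epsilon_h$. This is the usual plumbing family. It is versal, because $Y$ gives all deformations of the pointed curves $C_v$ and the $\epsilon_h$ smooth the nodes independently~\cite[Chapter~XI]{ACG}.

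Now substitute $\epsilon_h=u_ht^{\ell(h)}$, with new variables $u_h\in\CC^\star$. This substitution is a dominant toric morphism, so it is logarithmically smooth. The space of $(y,t,u)$ is thus logarithmically smooth over $\fM_{1,n}$, and hence over $\fB$. Along $t=0$ its characteristic monoid is $Q$, so the map to $\fB$ is strict, and therefore smooth, near this locus. Every point of type $\Theta$ occurs at $t=0$, since such a point is specified by a nodal curve and a lift of each $\ell(h)$ to $Q\oplus\CC^\star$.

Finally, the $u_h$ are redundant. On the cycle, absorb $u_h$ into $y_h$. For $v$ off the circuit, multiply $z_v$, and the $y_h$ with source $v$, by the product of the $u$'s on the path from the circuit to $v$. This recovers~\eqref{eq:plumb}, so the enlarged family is locally pulled back from $U$ by a surjective submersion.
\end{proof}

Let $U^\circ\subset U$ be the dense open set where all monomials are nonzero.

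\begin{lemma}\label{lem:abel}
Each fiber over $U^\circ$ has the form $\CC/\Lambda$, with $\Lambda=\ZZ+\tau\ZZ$ and a coordinate $z$ satisfying $dz=t^{\lambda(v)}dz_v$ for all $v$. If the circuit is a cycle, then $\operatorname{Im}\tau\to\infty$ as $t\to0$. In all cases,
\[
\sum_{i=1}^n a_i\,z(p_i)\equiv\sum_{h\in H}a_h\,t^{\lambda(h)}y_h\pmod{N\otimes\Lambda}.
\]
\end{lemma}

\begin{proof}
Off the cycle, plumbing replaces a disc in $C_v$ by a disc in $C_w$ via the affine map $z_v=y_h+t^{\ell(h)}z_w$, and so leaves the surface unchanged. If the path from the circuit to the $i$th leg starts at $v$, then iterating gives
\[
z_v(p_i)=\sum_{h\text{ on the path}}t^{\lambda(h)}y_h,
\]
the leg included. By balancing, $a_h$ is the sum of the $a_i$ whose paths contain $h$. This proves the lemma when the circuit is a vertex.

Otherwise, write the cycle as $h_j:v_{j-1}\to v_j$ for $1\le j\le m$, with indices modulo $m$. Its gluing maps are the translations
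\[
z_{v_{j-1}}=g_j+z_{v_j},\qquad g_j=y_{h_j}+\tfrac1{2\pi i}\log t^{\ell(h_j)}.
\]
The fiber is therefore $\CC/\Lambda$ with $\tau=\sum g_j$, and $z=g_1+\cdots+g_j+z_{v_j}$ on the $j$th piece. The slopes leaving the cycle at $v_j$ sum to $a_{h_j}-a_{h_{j+1}}$. Hence $\sum a_iz(p_i)$ acquires the additional term
\[
\sum_j(a_{h_j}-a_{h_{j+1}})(g_1+\cdots+g_j)=\sum_ja_{h_j}g_j-a_{h_1}\tau\equiv\sum_ja_{h_j}y_{h_j}.
\]
The logarithms drop out modulo $N$ because the cycle closes up: $\sum a_{h_j}\ell(h_j)=0$.
\end{proof}

\subsection{The linear equation}
For a primitive character $\chi$ with $\delta_\chi<\infty$, let $D_\chi\subset U$ be the pullback of $D_{\ZZ\chi}$, and set
\[
R_\chi=\sum_{h\in H}\pair{\chi}{a_h}\,t^{\lambda(h)-\delta_\chi}\,y_h .
\]
The exponent of every nonzero term lies in $Q$, so $R_\chi$ is holomorphic on $U$.

\begin{proposition}\label{prop:equation}
The closed subspace $D_\chi\subset U$ is defined by $R_\chi=0$ if $\delta_\chi>0$. If $\delta_\chi=0$, it is the disjoint union of the subspaces $R_\chi=\omega$, for $\omega\in\Lambda_0$.
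\end{proposition}

\begin{proof}
Write $\delta=\delta_\chi$ and $\ol C=\ol C_{\ZZ\chi}$, and let $b\in Y\times0$.

Suppose that $b\in D_\chi$. Choose a vertex $v$ of radius $\delta$. The component $C_v$ survives in $\ol C_b$ and belongs to the core: it lies on the circuit if $\delta=0$, and passes through the genus $1$ singularity otherwise. Apply Lemma~\ref{lem:trivial} with a section $s$ through a general point of $C_v$. Near $b$ we have $\ol L_\chi\cong\cO(s'-s)$, and $D_\chi$ is defined by the function
\[
\theta=z_v(s')-z_v(s).
\]
Over $U^\circ$ nothing is contracted, so $s'-s$ is linearly equivalent to $\sum\pair{\chi}{a_i}p_i$. By Lemma~\ref{lem:abel}, the sums of these divisors in $\CC/\Lambda$ are $t^\delta\theta$ and $t^\delta R_\chi$. Abel's theorem shows that the holomorphic function
\[
\omega=t^\delta(R_\chi-\theta)
\]
takes values in $\Lambda$ on $U^\circ$. Near $b$ these values lie in $\Lambda_0$, because in the case of a cycle $\omega$ is bounded while $\operatorname{Im}\tau\to\infty$. By continuity and the density of $U^\circ$, the function $\omega$ is a fixed element of $\Lambda_0$ near $b$. If $\delta>0$, it vanishes at $b$ and so is zero. In either case $\theta=R_\chi-\omega$, as required.

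Conversely, suppose that $b$ satisfies one of the stated equations. Some $y_h$ has a nonzero constant coefficient in $R_\chi$. Solving for it shows that $b$ is a limit of solutions in $U^\circ$. These lie in $D_\chi$ by Lemma~\ref{lem:abel} and Abel's theorem, and $D_\chi$ is closed.
\end{proof}

\subsection{Logarithmic smoothness}
As $\rho$ ranges over the radii and $\infty$, the sets
\[
K_\rho=\{\chi:\delta_\chi\geq\rho\}=\{\chi:\pair{\chi}{a_h}=0\text{ whenever }\lambda(h)<\rho\}
\]
form a chain of saturated sublattices of $N^\vee$. Choose a basis of $N^\vee$ containing a basis of each, and let $\chi_1,\ldots,\chi_c$ be its members outside $K_\infty$.

\begin{theorem}\label{thm:smooth}
The pullback $V_U$ of $V$ to $U$ equals $D_{\chi_1}\cap\cdots\cap D_{\chi_c}$, and it is smooth over $X$.
\end{theorem}

\begin{proof}
Let $V'$ be the intersection. By Proposition~\ref{prop:equation}, the Jacobian matrix of its $c$ equations with respect to the $y_h$, at $t=0$, is
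\[
\frac{\partial R_{\chi_j}}{\partial y_h}=
\begin{cases}
\pair{\chi_j}{a_h}&\text{if }\lambda(h)=\delta_{\chi_j},\\
0&\text{otherwise.}
\end{cases}
\]
This is block diagonal, with one block for each radius $\rho$. An integral relation among the rows of that block is a combination of the $\chi_j$ with $\delta_{\chi_j}=\rho$ that lies in the next sublattice of the chain. By the choice of basis it is zero. The matrix has rank $c$, so $V'$ is smooth over $X$. In particular, $V'$ is reduced and $V'\cap U^\circ$ is dense in it.

At a point of $V'\cap U^\circ$, the bundle $L_\chi$ is trivial for all $\chi$ in our basis, and hence for all $\chi$. Nothing is contracted there, so the point lies in every $D_K$. Thus the closed subspace $V_U\subset V'$ contains a dense subset of the reduced space $V'$, and $V_U=V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:rep} gives representability and properness. The space $V_U$ is strict and smooth over the toric variety $X$, so it is logarithmically smooth. By Lemma~\ref{lem:chart} so is $V$, and hence so is the $T$-torsor $\cW_\Gamma(Z)$.

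When the source is smooth, alignment and factorization impose no condition. The proper morphism $\cW_\Gamma(Z)\to\mathscr L_\Gamma(Z)$ is therefore an isomorphism over $\mathscr L^\circ_\Gamma(Z)$. The preimage of $\mathscr L^\circ_\Gamma(Z)$ contains the locus $\mathcal M_\Gamma$ where the logarithmic structure is trivial. By logarithmic smoothness, $\cW_\Gamma(Z)$ is reduced and this locus is dense. So the morphism factors through $\ol{\mathscr L^\circ_\Gamma}(Z)$ and is birational onto it.
\end{proof}

\section{Realizability {\it \&} the skeleton}\label{sec:trop}

Theorem~\ref{thm:A} follows by setting $t=0$ in the equations above.

\subsection{The boundary strata}
By Proposition~\ref{prop:equation} and Theorem~\ref{thm:smooth}, a point of $Y\times0$ lies in $V_U$ if and only if
\begin{align}
\sum_{\lambda(h)=0}\pair{\chi}{a_h}\,y_h&\in\Lambda_0&&\text{for all }\chi\in N^\vee,\label{eq:inner}\\
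\sum_{\lambda(h)=\rho}\pair{\chi}{a_h}\,y_h&=0&&\text{for all radii $\rho>0$ and all }\chi\in K_\rho.\label{eq:outer}
\end{align}
Different radii involve disjoint sets of variables. Membership in $Y$ requires only that siblings be distinct, and siblings have the same radius. The systems can therefore be solved separately.

\begin{lemma}\label{lem:outer}
The system~\eqref{eq:outer} has a solution with distinct siblings if and only if $\Theta$ is well-spaced. In that case the set of such solutions is connected.
\end{lemma}

\begin{proof}
The solutions at radius $\rho$ form a complex vector space, from which we remove the hyperplanes $y_h=y_{h'}$ for siblings $h,h'$. What remains is connected and nonempty, unless some $y_h-y_{h'}$ is a linear combination of the equations. The equations are integral, so this happens exactly when the equation of some $\chi\in K_\rho$ is a nonzero multiple of $y_h-y_{h'}$. Such a character violates well-spacedness.

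Conversely, suppose that $0<\delta_\chi<\infty$ and that the minimum is attained at most twice. At a vertex of radius $\delta_\chi$ the incoming slope is killed by $\chi$, so the outgoing values $\pair{\chi}{a_h}$ sum to zero. The minimum is therefore attained by two siblings with opposite values, and the equation of $\chi$ forces $y_h=y_{h'}$.
\end{proof}

To solve~\eqref{eq:inner}, let $H_0\subset H$ be the elements of radius $0$, let $k\in\{1,2\}$ be the rank of $\Lambda_0$, and let $A$ be the cokernel of
\[
N^\vee\to\ZZ^{H_0},\qquad\chi\mapsto(\pair{\chi}{a_h})_h .
\]
The solutions modulo $\Lambda_0$ form the group $\Hom(A,\CC/\Lambda_0)$. Restriction to the torsion subgroup indexes its components by the homomorphisms
\[
\psi:A_{\tors}\to(\CC/\Lambda_0)_{\tors}=(\QQ/\ZZ)^k .
\]
The function $y_h-y_{h'}$ vanishes identically on the component $\psi$ exactly when $[h]-[h']$ is torsion and is killed by $\psi$. Call $\psi$ \textbf{admissible} if this happens for no pair of siblings in $H_0$. After collisions are removed, the admissible components remain nonempty and connected, and the others disappear.

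\subsection{Realizability}
Consider a point of $\mathcal M_\Gamma$ over a valued field. After a finite extension, it extends to a point of $\cW_\Gamma(Z)$ over the valuation ring. If the closed point has type $\Theta$, the valuations of the monomials $t^q$ give a point in the relative interior of $\sigma_\Theta$. This point is the \textbf{tropicalization} of the map: its edge lengths are the valuations of the node parameters, and its vertex positions are the valuations of the characters along the components. A tropical map is \textbf{realizable} if it arises in this way.

\begin{theorem}\label{thm:realizable}
A tropical stable map $F$ of genus $1$ is realizable if and only if it is well-spaced and an admissible $\psi$ exists. The second condition holds whenever some logarithmic map to $Z$ has the combinatorial type of $F$.
\end{theorem}

\begin{proof}
Let $\Theta$ be the aligned type of $F$. By Lemmas~\ref{lem:chart} and~\ref{lem:outer} and Proposition~\ref{prop:rep}, the two conditions together say that $\cW_\Gamma(Z)$ has a point of type $\Theta$. This is clearly necessary. Conversely, by logarithmic smoothness the complete local ring at such a point is $\CC[[Q]][[x_1,\ldots,x_d]]$. View $F$ as a homomorphism $Q\to\RR_{\geq0}$, positive on nonzero elements. Sending $x_i\mapsto0$ and $t^q\mapsto\varpi^{F(q)}$ gives a point of $\mathcal M_\Gamma$ over the Hahn series field $\CC((\varpi^\RR))$ with tropicalization $F$.

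Now take a minimal logarithmic map with the combinatorial type of $F$. The cone $\sigma_\Theta$ lies in its cone of tropical maps and meets the relative interior. We may therefore pull the map back to the logarithmic point with monoid $Q$. This gives a point of $\fB$ of type $\Theta$, and hence a point of $Y\times0$, at which every $L_\chi$ is trivial. For primitive $\chi$ with $\delta_\chi=0$ nothing is contracted, so this point lies in $D_\chi$. For $\delta_\chi>0$, condition~\eqref{eq:inner} is vacuous. By Proposition~\ref{prop:equation} the point satisfies~\eqref{eq:inner}, so an admissible $\psi$ exists.
\end{proof}

\subsection{The skeleton}
We use the following theorem of Thuillier~\cite{Th}, in the form given in~\cite[\S6]{ACP}. If $\mathcal X$ is a proper toroidal Deligne--Mumford stack with interior $\mathcal X^\circ$, then $(\mathcal X^\circ)^{\an}$ has a canonical proper deformation retraction onto a generalized cone complex. This complex has one cone for each stratum of $\mathcal X$, dual to its characteristic monoid, and the retraction takes valuations of monomials. By Theorem~\ref{thm:B} this applies to $\mathcal M_\Gamma\subset\cW_\Gamma(Z)$. Let $P_\Gamma(\Sigma)$ be the resulting skeleton.

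\begin{theorem}\label{thm:skeleton}
The map $\trop$ is continuous and proper. It factors through a finite morphism $P_\Gamma(\Sigma)\to W_\Gamma(\Sigma)$ that is an isomorphism on each cone. The number of cones over a well-spaced cone $\sigma_\Theta$ is the number of admissible $\psi$, counted
\begin{enumerate}
\item modulo $\mathrm{SL}_2(\ZZ)$, if the circuit is a vertex;
\item modulo $\pm1$, if an automorphism of $\Theta$ reverses the cycle;
\item with no identifications otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
The strata of $\cW_\Gamma(Z)$ are the connected components of the loci of fixed aligned type. There are finitely many, and only well-spaced types occur. A stratum of type $\Theta$ has cone $\sigma_\Theta$, compatibly with generization. This gives a finite, hence proper, morphism $P_\Gamma(\Sigma)\to W_\Gamma(\Sigma)$ that is an isomorphism on each cone. Its composite with the retraction is $\trop$, since both take valuations of monomials.

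Since $T$ is connected, it remains to count the components of the locus of type $\Theta$ in $V$. By Lemma~\ref{lem:chart}, this locus is the image under an open map of the solutions in $Y$ of~\eqref{eq:inner} and~\eqref{eq:outer}. Taking the $y_h$ of radius $0$ modulo $\Lambda_0$, we have seen that the components of this solution set are indexed by the admissible $\psi$.

Two solutions give the same point of $V$ exactly when they differ by the choices made in the chart. The translations of the $z_v$ on the circuit, the affine changes of the other $z_v$, and the rescalings of monomials by $\Hom(Q,\CC^\star)$ all vary in connected families, so they preserve $\psi$. The remaining choices are the oriented basis of $\Lambda_0$ when $k=2$, which gives the action of $\mathrm{SL}_2(\ZZ)$, and the identification of the type with $\Theta$.

An automorphism of $\Theta$ fixes the legs, and therefore fixes everything off the circuit. If it is nontrivial, it reverses the cycle. It then negates $y_h$ for $h\in H_0$ off the cycle. It also exchanges the coordinate of each edge of the cycle with that of its mirror image, which has the opposite slope. This involution of $\ZZ^{H_0}$ is $-1$ on the image of $N^\vee$, and hence on the saturation of that image. So it sends $\psi$ to $-\psi$.
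\end{proof}

Theorems~\ref{thm:realizable} and~\ref{thm:skeleton} together prove Theorem~\ref{thm:A}.

\end{document}
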